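\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\ch}{{\rm ch\,}}
\newcommand{\St}{{\rm St}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Po}{{\rm P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\m}{{\bf m}}
\newcommand{\n}{{\bf n}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cT}{{\mathcal T}}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\centerline{\bf The modular Clebsch-Gordan problem for $\SL_2$ with any number of factors}

\bigskip

\centerline{Claude. Autonomous unpublished manuscript}

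\bigskip

\section*{Abstract}
Let $G=\SL_2(K)$, where $K$ is algebraically closed of characteristic $p>0$. Donkin and Martin decomposed the tensor product of one induced module and one Weyl module. We decompose, for every $p$, the tensor product of any number of induced, Weyl, simple and tilting modules. We classify the indecomposable summands that occur, compute their multiplicities, and give a presentation of the ring that they span.

\section*{Introduction}

Throughout, $K$ is an algebraically closed field of characteristic $p>0$, $G=\SL_2(K)$, and a module is a finite dimensional rational $G$-module. The trivial module is also written $K$. Characters are Laurent polynomials in $x$. We write $(X\,|\,N)$ for the number of times that an indecomposable module $N$ occurs in a direct sum decomposition of $X$.

Let $E$ be the natural module. For $r\geq0$ we have the induced module $\nabla(r)=S^rE$, with character $\chi(r)$, the Weyl module $\Delta(r)=\nabla(r)^*$, the simple module $L(r)$ and the indecomposable tilting module $T(r)$. The $i$th Frobenius twist of $M$ is $M^{[i]}$.

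A {\em digit sequence} is a sequence $\m=(m_0,m_1,\ldots)$ of integers with $0\leq m_i\leq 2p-2$, almost all zero. We put $T(\m)=\bigotimes_i T(m_i)^{[i]}$ and call a direct sum of such modules a {\em twisted tilting module}. Every tensor product of simple modules and tilting modules is of this kind (Lemma 1.1).

A {\em type} is a sequence $\nu=(\nu_0,\nu_1,\ldots)$ of integers, almost all zero. For $r\geq 0$ we put
$$\nu(r)=(\lfloor r/p\rfloor,\lfloor r/p^2\rfloor,\lfloor r/p^3\rfloor,\ldots).$$
Our subject is the following class of modules.

\begin{definition}
A mixed product is a module
$$X=\nabla(r_1)\otimes\cdots\otimes\nabla(r_a)\otimes\Delta(s_1)\otimes\cdots\otimes\Delta(s_b)\otimes M,$$
where $a,b\geq0$ and $M$ is a twisted tilting module. The type of this expression is $\sum_i\nu(r_i)-\sum_j\nu(s_j)$.
\end{definition}

Our aim is to decompose every mixed product. For each $\m$ and $\nu$ we define an indecomposable module $J(\m,\nu)$. It is obtained from $T(\m)=J(\m,0)$ by taking syzygies relative to the Steinberg modules. Call $(\m,\nu)$ {\em reduced} if $\nu_i=0$ whenever $m_i\geq p-1$. The main result, Theorem 4.2, says the following.
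\begin{itemize}
\item The modules $J(\m,\nu)$, with $(\m,\nu)$ reduced, list without repetition the indecomposable summands of all mixed products.
\item The summands of a mixed product of type $\nu$ all have the form $J(\m,\nu)$, and their multiplicities are given by an explicit finite recursion.
\item When $M$ is a tilting module, the decomposition is determined by the type and the character, and each multiplicity is a signed count of certain integer sequences.
\end{itemize}
We deduce a presentation of the corresponding Green ring, and we determine which products of induced and Weyl modules are tilting.

The closest earlier work concerns two factors. Donkin and Martin \cite[Theorem 3.5]{DM} show that $\nabla(r)\otimes\Delta(s)$, for $r\geq s$, is a multiplicity free sum of quotients $T(m)_I$ of tilting modules, and they select the summands by a condition on base $p$ digits. Doty and Henke \cite{DH} decompose $L(r)\otimes L(s)$ into twisted tilting modules. Cavallin decomposes $\nabla(r)\otimes\nabla(s)$ (see the introductions of \cite{DM,Ma2}). Martin \cite{Ma1,Ma2} decides when $\nabla(r)\otimes\Delta(s)$ and $\nabla(r)\otimes\nabla(s)$ are tilting. Gruber \cite{Gr2} studies, in all ranks, one distinguished summand of a product of two Weyl modules or two simple modules. With more factors, multiplicity one fails and new indecomposable modules appear (Example 4.6).

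Our method is to show that, in the homotopy category, $\nabla(r)$ is the tensor product of its tilting resolution with an invertible complex that depends only on $\nu(r)$. Several ingredients are borrowed. Projectivity relative to a module, and the invertibility of relative syzygies, come from finite group theory \cite{CPW,La}. Our invertible complexes are analogues of Miller's endotrivial complexes \cite{Mi}, and the type plays the part of his h-marks. Minimal tilting complexes were applied to tensor products by Gruber \cite{Gr1,Gr2}. Resolutions by modules injective for the Frobenius kernel, like the one in Section 3, are used in \cite{Pa,RSV}.

Our general reference for algebraic groups is Jantzen's book \cite{Ja}.

\section{Modules and complexes}

Let $G_1$ be the first Frobenius kernel. Put $\St_r=L(p^r-1)$ and $\St=\St_1$, and put $Q(i)=T(2p-2-i)$ for $0\leq i\leq p-1$. We use the following known facts. For the first three see \cite[II.3, II.4, II.E]{Ja} and \cite{Do}. For the last see \cite[Lemma 1.2]{Ma1}.

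\begin{itemize}
\item[(F1)] Tensor products and summands of modules with a good filtration have a good filtration. The sections may be arranged with highest weights increasing upwards. If $A^*$ and $B$ have good filtrations then $\Ext^j_G(A,B)=0$ for $j>0$. Tilting modules are self dual, and the characters of the $T(m)$ form a basis of $\Z[x+x^{-1}]$.
\item[(F2)] $\St_r=\St\otimes\St^{[1]}\otimes\cdots\otimes\St^{[r-1]}$, and $\St_r\otimes\nabla(a)^{[r]}\cong\nabla(p^r(a+1)-1)$.
\item[(F3)] For $0\leq i\leq p-1$ we have $T(i)=L(i)=\nabla(i)$. The module $Q(i)$ is a summand of $\St\otimes L(p-1-i)$ and is the injective hull of $L(i)$ over $G_1$. We have $Q(i)\otimes T(n)^{[1]}\cong T(2p-2-i+pn)$, and $\ch Q(i)=\chi(i)+\chi(2p-2-i)$ if $i\leq p-2$.
\item[(F4)] $\nabla(m+1)\otimes\Delta(m)$ is a tilting module.
\end{itemize}

A prime on a sequence denotes the shift, so that $\m'=(m_1,m_2,\ldots)$. The {\em level} of $\m$ is the least $l$ with $m_l\leq p-2$. By (F3), each $m\geq0$ is uniquely of the form $\sum p^im_i$, for a digit sequence $\m$ whose entries beyond its level are zero, and then $T(m)=T(\m)$. We identify $m$ with this sequence.

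For $0\leq i\leq p-1$ define the module $\Phi_iY$ by $(\Phi_iY)^{[1]}=\Hom_{G_1}(L(i),Y)$. Thus $\Phi_i(Y\otimes N^{[1]})=\Phi_iY\otimes N$, and $Y=0$ if all $\Phi_iY$ vanish.

\begin{lemma}
(i) If $0\leq m\leq 2p-2$ and $N$ is indecomposable then $T(m)\otimes N^{[1]}$ is indecomposable, and it determines $m$ and $N$. Hence the $T(\m)$ are indecomposable and pairwise non-isomorphic.

(ii) A tensor product of Frobenius twists of tilting modules is a twisted tilting module.
\end{lemma}

\begin{proof}
(i) Let $i=\min(m,2p-2-m)$. Then $\Phi_i$ takes the module to $N$ and the other $\Phi_j$ take it to $0$. This gives indecomposability and determines $i$ and $N$. The dimension then determines $m$.

(ii) Write the product as $T\otimes Y^{[1]}$, with $T$ tilting and $Y$ another such product. By (F3) it is a direct sum of modules $T(m)\otimes(T_1\otimes Y)^{[1]}$, with $m\leq 2p-2$ and $T_1$ tilting. Now use induction on the highest weight.
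\end{proof}

Let $a(G)$ be the Green ring, with basis the classes $[N]$ of indecomposable modules. Complexes are bounded cochain complexes of modules, unless we say otherwise. We write $\cH$ for their homotopy category, $\simeq$ for homotopy equivalence and $\cD$ for the bounded derived category.

A complex is {\em minimal} if no component of its differential between indecomposable summands is an isomorphism. Every complex $Y$ is the direct sum of a contractible complex and a minimal complex $Y_{\min}$, and the homotopy type of $Y$ determines $Y_{\min}$ up to isomorphism \cite{Gr1}. We put
$$\Po(Y)=\sum_j z^j[Y^j_{\min}]\in a(G)[z,z^{-1}].$$
Its value at $z=-1$ is $[Y]=\sum_j(-1)^j[Y^j]$, which is multiplicative in $Y$.

For $N$ indecomposable, let $h^j_N(Y)$ be the $j$th cohomology of the complex $\Hom_G(N,Y)/{\rm rad}(N,Y)$, where rad is the radical of the module category. Then $\dim h^j_N(Y)=(Y^j_{\min}\,|\,N)$, and triangles in $\cH$ give long exact sequences for $h_N$.

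We write $Q(i)*{}$ for the $\Z[z,z^{-1}]$-linear operator $[N]\mapsto[Q(i)\otimes N^{[1]}]$.

\begin{lemma}
If the terms of $Y$ are direct sums of modules $Q(i)\otimes N^{[1]}$ then $\Po(Y)=\sum_i Q(i)*\Po(\Phi_iY)$.
\end{lemma}

\begin{proof}
By Lemma 1.1 we may assume that $Y$ is minimal. A map $Q(i)\otimes N^{[1]}\to Q(i)\otimes N_1^{[1]}$ which $\Phi_i$ takes to an isomorphism is injective on the $G_1$-socle, and is therefore an isomorphism by dimensions. So each $\Phi_iY$ is minimal.
\end{proof}

The homotopy category of complexes of tilting modules is equivalent to $\cD$; see \cite{Gr1} or \cite[Section 2]{Gr2}. We write $\tau(Y)$ for the complex of tilting modules corresponding to $Y\in\cD$, and regard $\tau$ as an exact functor $\cD\to\cH$. For $n\geq0$ put
$$H(n)=\nabla(n),\qquad H(-1)=0,\qquad H(-n-2)=\Delta(n)[-1].$$
For $n\in\Z$ put $C(n)=\tau(H(n))$. Then $C(n)^*\simeq C(-n-2)[1]$.

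\section{Some invertible complexes}

Let $S$ be a non-zero self dual module. A module is {\em $S$-projective} if it is a summand of $S\otimes N$ for some $N$. Let $W_S$ be the cokernel of the inclusion $K\to\End(S)$ of the scalars. This inclusion splits after tensoring with $S$, by evaluation, and hence after tensoring with any $S$-projective module. We define
$$V_S=[\End(S)\to W_S],\qquad\hbox{in degrees $0$ and $1$}.$$
Thus $V_S\cong K$ in $\cD$, and $V_K=K$.

\begin{lemma}
Let $S$ and $S_1$ be non-zero self dual modules.

(i) Suppose that $0\to A\to P\to B\to0$ is exact and splits after tensoring with $S$, and that $P$ is $S$-projective. Then $V_S\otimes[A\to P]\simeq B$, where $P$ is in degree $0$.

(ii) $V_S\otimes V_S^*\simeq K$.

(iii) If $Y$ is a complex of $S_1$-projective modules then the natural map $V_S\otimes Y\to V_{S\otimes S_1}\otimes Y$ is a homotopy equivalence.
\end{lemma}

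\begin{proof}
Put $D=\End(S)$ and $W=W_S$.

(i) The complex is $D\otimes A\to(D\otimes P)\oplus(W\otimes A)\to W\otimes P$. The first map is split injective, since its component $D\otimes A\to D\otimes P$ is. The second is split surjective, since its component $D\otimes P\to W\otimes P$ is. So the complex is homotopy equivalent to its cohomology, which is $B$.

(ii) Apply (i) to $0\to W^*\to D^*\to K\to0$.

(iii) By induction on the length of $Y$ it is enough to take $Y=S_1$. Write $\End(S_1)\otimes S_1=(K\otimes S_1)\oplus B$. Then $V_{S\otimes S_1}\otimes S_1$ is the direct sum of $V_S\otimes S_1$ and the identity complex $[D\otimes B\to D\otimes B]$.
\end{proof}

We write $V_r$ and $W_r$ for $V_S$ and $W_S$ when $S=\St_r$. By \cite[Proposition 2.1]{DM} we have $W_r\cong\nabla(p^r)\otimes\Delta(p^r-2)$ for $r\geq1$. For a type $\nu$ put
$$V(\nu)=\bigotimes_{r\geq1}V_r^{\otimes(\nu_{r-1}-\nu_r)},\qquad W(\nu)=\bigotimes_{r\geq1}W_r^{\otimes(\nu_{r-1}-\nu_r)},$$
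where a negative power means a power of the dual. By Lemma 2.1(ii) we have $V(\mu)\otimes V(\nu)\simeq V(\mu+\nu)$.

\begin{lemma}
(i) If $Y$ is a complex of $\St^{[i]}$-projective modules then the homotopy type of $V(\nu)\otimes Y$ does not depend on $\nu_i$.

(ii) If $Y$ is a complex of $\St$-projective modules then $V(\nu)\otimes Y\simeq V(\nu')^{[1]}\otimes Y$.
\end{lemma}

\begin{proof}
Increasing $\nu_i$ by $1$ multiplies $V(\nu)$ by $V_{i+1}\otimes V_i^*$. So (i) follows from Lemma 2.1 and $\St_{i+1}=\St_i\otimes\St^{[i]}$. For (ii) use $\St_r=\St_{r-1}^{[1]}\otimes\St$ in the same way.
\end{proof}

Let $\cT_\nu$ be the full subcategory of $\cH$ of complexes homotopy equivalent to $V(\nu)\otimes Y$, for some complex $Y$ of tilting modules. Since $V(\nu)$ is invertible, $\cT_\nu$ is closed under shifts, cones and direct summands. We have $\cT_\mu\otimes\cT_\nu\subseteq\cT_{\mu+\nu}$ and $\cT_\nu^*=\cT_{-\nu}$. Since $V(\nu)\cong K$ in $\cD$, every $Y\in\cT_\nu$ satisfies $Y\simeq V(\nu)\otimes\tau(Y)$. A virtual tilting module is determined by its character, so for a module $Y\in\cT_\nu$ we get
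\begin{equation}\label{euler}
[Y]=[V(\nu)]\sum_{n\geq0} a_n[C(n)],\qquad\hbox{where }\ch Y=\sum_{n\geq0} a_n\chi(n).
\end{equation}
In particular, modules in $\cT_\nu$ with the same character are isomorphic.

The exponent of $V_r$ in $V(\nu(n))$ is the number of integers between $1$ and $n$ which are divisible by $p^r$ and not by $p^{r+1}$. The next result links these complexes to our problem.

\begin{proposition}
For $n\geq0$ we have $\nabla(n)\simeq V(\nu(n))\otimes C(n)$. For $n\geq 1$ the module $\nabla(n-1)$ also belongs to $\cT_{\nu(n)}$.
\end{proposition}

\begin{proof}
We show by induction on $n\geq1$ that $\nabla(n)$ and $\nabla(n-1)$ belong to $\cT_{\nu(n)}$. The case $n=0$ is clear. Recall that comultiplication followed by multiplication
$$\nabla(n)\to\nabla(k)\otimes\nabla(n-k)\to\nabla(n)$$
is the scalar $\binom nk$. If $p\nmid n$ then $\nu(n)=\nu(n-1)$ and $\nabla(n)$ is a summand of $E\otimes\nabla(n-1)$, so we are done.

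Now let $n=qa$, with $q=p^r$, $r\geq1$ and $p\nmid a$. Then $\nu(n-1)=\nu(n-2)$ and $V(\nu(n))=V_r\otimes V(\nu(n-1))$. By (F2), $\nabla(n-1)$ is $\St_r$-projective. So $V_r\otimes\nabla(n-1)\simeq\nabla(n-1)$, and hence $\nabla(n-1)\in\cT_{\nu(n)}$.

Multiplication gives an exact sequence
$$0\to\nabla(n-2)\to E\otimes\nabla(n-1)\to\nabla(n)\to0.$$
We claim that it splits after tensoring with $\St_r$. For $n=q$ this holds because $\St_r\otimes\nabla(q)$ is tilting, by (F4), and $\St_r\otimes\nabla(q-2)$ has a good filtration. In general consider the multiplication maps
$$E\otimes\nabla(q-1)\otimes\nabla(n-q)\to\nabla(q)\otimes\nabla(n-q)\to\nabla(n).$$
The first is split surjective after tensoring with $\St_r$, by the case $n=q$. The second is split surjective since $\binom nq\equiv a\not\equiv0\pmod p$. The composite factors through $E\otimes\nabla(n-1)\to\nabla(n)$, and the claim follows.

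By Lemma 2.1(i) we now have $\nabla(n)\simeq V_r\otimes[\nabla(n-2)\to E\otimes\nabla(n-1)]$. The complex in brackets lies in $\cT_{\nu(n-1)}$, so $\nabla(n)\in\cT_{\nu(n)}$.
\end{proof}

Since $C(n)\simeq V(-\nu(n))\otimes\nabla(n)$, we obtain the following bounds for $n\geq0$:
\begin{equation}\label{bounds}
\begin{gathered}
C(n)_{\min}\hbox{ lies in degrees }-\lfloor n/p\rfloor,\ldots,0,\\
C(-n-2)_{\min}\hbox{ lies in degrees }1,\ldots,1+\lfloor n/p\rfloor.
\end{gathered}
\end{equation}

We can now define our indecomposable modules. Let $I$ be the ideal of $a(G)$ spanned by the $\St$-projective modules. The terms of $V(\nu)$ are $\St$-projective apart from a summand $W(\nu)$ in degree $\nu_0$. So $[V(\nu)]\equiv(-1)^{\nu_0}[W(\nu)]$, and hence $[W(\mu)][W(\nu)]\equiv[W(\mu+\nu)]$, modulo $I$.

The indecomposable modules which are not $\St$-projective give a basis of $a(G)/I$. In this basis $[W(\nu)]$ and $[W(-\nu)]$ act by mutually inverse matrices of non-negative integers, so they permute the basis. Note also that $T(\m)$ is not $\St$-projective if $m_0\leq p-2$, since it is not injective over $G_1$.

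\begin{definition}
If $m_0\leq p-2$ then $J(\m,\nu)$ is the unique indecomposable summand of $W(\nu)\otimes T(\m)$ which is not $\St$-projective. If $m_0\geq p-1$ then $J(\m,\nu)=T(m_0)\otimes J(\m',\nu')^{[1]}$.
\end{definition}

These modules are indecomposable by Lemma 1.1, and $J(\m,0)=T(\m)$.

\begin{remark}
If $m_0\leq p-2$ then the terms of $(V(\nu)\otimes T(\m))_{\min}$ are $\St$-projective apart from one summand $J(\m,\nu)$ in degree $\nu_0$. It follows from Lemma 2.2(i), and induction on the level, that for any $\m$ the module $J(\m,\nu)$ does not depend on those $\nu_i$ for which $m_i\geq p-1$.
\end{remark}

\section{Decomposing the complexes $V(\nu)\otimes M\otimes C(n)$}

For a twisted tilting module $M$, an integer $n$ and a type $\nu$, put
$$f(M,n,\nu)=\Po(V(\nu)\otimes M\otimes C(n)).$$
This is additive in $M$. We compute it by two rules. The first removes the untwisted factor of $M$.

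Let $T$ be a tilting module and let $0\leq b\leq p-1$. With the convention $L(-1)=0$, we can write
\begin{align*}
T\otimes L(b)&\cong\bigoplus_jL(b_j)\oplus\bigoplus_{i=0}^{p-1}Q(i)\otimes A_i^{[1]},\\
T\otimes L(p-2-b)&\cong\bigoplus_jL(p-2-b_j)\oplus\bigoplus_{i=0}^{p-1}Q(i)\otimes B_i^{[1]},
\end{align*}
where $0\leq b_j\leq p-2$ and the $A_i,B_i$ are tilting. These data can be read off from characters. The same $b_j$ occur in both lines because, modulo $\chi(p-1)$, we have $\ch Q(i)\equiv0$ and $\chi(p-2)\chi(b)\equiv\chi(p-2-b)$, while $\chi(0),\ldots,\chi(p-2)$ remain independent.

\begin{proposition}
With this notation, for all $c\in\Z$,
\begin{multline}\label{rule1}
f(T\otimes M^{[1]},pc+b,\nu)=\sum_jf(M^{[1]},pc+b_j,\nu)\\
+\sum_iQ(i)*\big(f(A_i\otimes M,c,\nu')+f(B_i\otimes M,c-1,\nu')\big).
\end{multline}
\end{proposition}

\begin{proof}
Put $n=pc+b$. By Lemmas 1.2 and 2.2(ii) it is enough to show that, in $\cD$,
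$$T\otimes H(n)\cong\bigoplus_jH(pc+b_j)\oplus\bigoplus_iQ(i)\otimes\big(A_i\otimes H(c)\oplus B_i\otimes H(c-1)\big)^{[1]}.$$
Suppose that $c\geq0$, so that both sides are modules. They have the same character, because
$$\chi(pc+b)=\chi(b)\chi(c)^{[1]}+\chi(p-2-b)\chi(c-1)^{[1]},$$
where $\chi(-1)=0$. We have $\nu(pc+b_j)=\nu(n)$ and $\nu(n)'=\nu(c)$. So both sides lie in $\cT_{\nu(n)}$, by Proposition 2.3 and Lemma 2.2(ii), and they are isomorphic by (\ref{euler}).

For $n=-1$ both sides are zero. For $n\leq-2$ dualise the formula for $-n-2$. This number is $p(-c-1)+(p-2-b)$ if $b\leq p-2$, and $p(-c-2)+(p-1)$ if $b=p-1$.
\end{proof}

The second rule is the main step. For a Laurent polynomial $g$ in $z$, let $g_{<k}$ and $g_{\geq k}$ be its parts of degree less than $k$ and at least $k$.

\begin{proposition}
Let $\m$ be a digit sequence with $\lambda=m_0\leq p-2$, and let $M=T(\m')$. For $d\in\Z$ put $\lambda_d=\lambda$ if $d$ is even and $\lambda_d=p-2-\lambda$ if $d$ is odd, and put
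$$g_d=z^d\,Q(\lambda_d)*f(M,d,\nu').$$
Then, for all $c\in\Z$,
\begin{equation}\label{rule2}
z^cf(M^{[1]},pc+\lambda_c,\nu)=z^{\nu_0}[J(\m,\nu)]+\sum_{d\geq c}(g_d)_{<\nu_0}+z\sum_{d<c}(g_d)_{\geq\nu_0}.
\end{equation}
\end{proposition}

The sums are finite. Indeed, by (\ref{bounds}), every degree occurring in $g_d$ differs from $d$ by at most $1+|d|/p+\sum_{r\geq1}|\nu_r-\nu_{r+1}|$. We draw the consequences of the two rules before proving the second.

\begin{theorem}
The rules (\ref{rule1}) and (\ref{rule2}) compute $f(M,n,\nu)$ in finitely many steps, and only modules $J(\m,\nu)$ occur in it. If $\m$ has level $l$ then
\begin{equation}\label{tri}
\Po(V(\nu)\otimes T(\m))=z^{\nu_l}[J(\m,\nu)]+\hbox{terms in $[J(\n,\nu)]$ with $\n$ of level $>l$}.
\end{equation}
There are no further terms if $\nu_i=0$ for all $i\geq l$.
\end{theorem}

\begin{proof}
We may assume that $M$ is indecomposable. Apply (\ref{rule1}), and then apply (\ref{rule2}) to each term of its first sum. This expresses $f(M,n,\nu)$ in terms of classes $[J(\m,\nu)]$ and parts of finitely many polynomials $Q(i)*f(M_1,d,\nu')$, with $M_1$ twisted tilting. The operator $Q(i)*{}$ takes each $[J(\n,\nu')]$ to a class $[J(\m,\nu)]$. By induction on the position of the last non-zero entry of $\nu$, we are reduced to the case $\nu=0$.

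For $\nu=0$ we use induction on the highest weight of $M\otimes H(n)$. The decomposition in the proof of Proposition 3.1 shows that this weight does not increase in the first sum of (\ref{rule1}), and that it decreases in the second. In (\ref{rule2}), the bounds (\ref{bounds}) show that only those $d$ with $c\leq d\leq-2$ or $0\leq d<c$ contribute. These satisfy $|d+1|<|pc+\lambda_c+1|$, so again the weight decreases.

For $l=0$, formula (\ref{tri}) is (\ref{rule2}) with $c=0$. For $l>0$ it follows by induction, since $V(\nu)\otimes T(\m)\simeq T(m_0)\otimes(V(\nu')\otimes T(\m'))^{[1]}$. The last statement follows from Lemma 2.2(i).
\end{proof}

The character of $J(\m,\nu)$ is obtained recursively by putting $z=-1$ in (\ref{tri}), since $[V(\nu)]$ has character $1$. For $M=K$ we can also solve the recursion.

\begin{definition}
A $\nu$-path from $n$ is a sequence $\pi$ of pairs of integers $(d_0,j_0),\ldots,(d_l,j_l)$, with $l\geq0$ and $d_0=n$, subject to the following conditions. Write $d_i=pc_i+b_i$ with $0\leq b_i\leq p-1$. We require $b_l\neq p-1$ and $j_l=\nu_l-c_l$. For each $i<l$, with $u=d_{i+1}+j_{i+1}$, we require one of:
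\begin{itemize}
\item[(a)] $b_i=p-1$, \ $d_{i+1}=c_i$ \ and \ $j_i=u-c_i$;
\item[(b)] $b_i\neq p-1$, \ $d_{i+1}\geq c_i$, \ $u<\nu_i$ \ and \ $j_i=u-c_i$;
\item[(c)] $b_i\neq p-1$, \ $d_{i+1}<c_i$, \ $u\geq\nu_i$ \ and \ $j_i=u-c_i+1$.
\end{itemize}
The degree of $\pi$ is $j_0$, and its end is ${\rm end}(\pi)=\sum_{i=0}^lp^im_i$. Here $m_l$ is $b_l$ or $p-2-b_l$ according as $c_l$ is even or odd. For $i<l$, the digit $m_i$ is $2p-2-b_i$ or $p+b_i$ according as $d_{i+1}-c_i$ is even or odd.
\end{definition}

\begin{corollary}
There are finitely many $\nu$-paths $\pi$ from $n$, and
$$f(K,n,\nu)=\sum_\pi z^{\deg\pi}[J({\rm end}(\pi),\nu)].$$
\end{corollary}

\begin{proof}
By (\ref{rule1}) we have $f(K,pc+p-1,\nu)=Q(p-1)*f(K,c,\nu')$, which corresponds to (a). The three parts of (\ref{rule2}) correspond to the case $l=0$, to (b) and to (c). By induction on $l$, the terms of level $l$ in $f(K,n,\nu)$ are therefore given by the paths with $l+1$ entries. There is no cancellation, so the number of paths is finite.
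\end{proof}

It remains to prove the second rule.

\begin{proof}[Proof of Proposition 3.2]
Put $k=\nu_0$ and $n_d=pd+\lambda_d$. Note that $-n_d-2=n_{-d-1}$. For $d\geq0$ the module $Q(\lambda_d)\otimes\nabla(d)^{[1]}$ is a summand of $L(p-1-\lambda_d)\otimes\nabla(pd+p-1)$, so it has a good filtration. Its character is $\chi(n_d)+\chi(n_{d+1})$. This gives the well known exact sequence
$$0\to\nabla(n_d)\to Q(\lambda_d)\otimes\nabla(d)^{[1]}\to\nabla(n_{d+1})\to0.$$
Splice these sequences and their duals, joining the two halves at $\nabla(n_0)=L(\lambda)=\Delta(n_0)$. We get an unbounded exact complex $R$ with
$$R^j=Q(\lambda_j)\otimes\nabla(j)^{[1]},\qquad R^{-1-j}=Q(\lambda_j)\otimes\Delta(j)^{[1]}\qquad(j\geq0).$$

The differential of $\Phi_iR$ is zero. Away from $R^{-1}\to R^0$, this is because the weights of consecutive terms of $\Phi_iR$ have opposite parities. The remaining map $Q(\lambda)\to L(\lambda)\to Q(\lambda)$ kills the $G_1$-socle.

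Put $R_d=Q(\lambda_d)\otimes H(d)^{[1]}[-d]$. This is the term of $R$ in degree $d$ if $d\geq0$, the term in degree $d+1$ if $d\leq-2$, and zero if $d=-1$. Let $R_{\geq a}$ be the subcomplex formed by the $R_d$ with $d\geq a$, and for $a\leq e$ let $R_{a,e}=R_{\geq a}/R_{\geq e}$. Then $R_{\geq a}\cong H(n_a)[-a]$ in $\cD$.

Apply the exact functor $V(\nu)\otimes M^{[1]}\otimes\tau(-)$ to $R_{\geq a}$ and $R_{a,e}$, and call the results $Z_a$ and $P_{a,e}$. The left side of (\ref{rule2}) is $\Po(Z_c)$. For $a\leq c\leq e$ we have triangles
$$Z_e\to Z_c\to P_{c,e},\qquad Z_c\to Z_a\to P_{a,c},\qquad P_{c,e}\to P_{a,e}\to P_{a,c}.$$
The connecting map of the third is the composite $P_{a,c}\to Z_c[1]\to P_{c,e}[1]$ of maps from the first two.

\medskip
{\em Step 1: $\Po(P_{a,e})=\sum_{a\leq d<e}g_d$.}

The complex $Y=\tau(R_{a,e})$ is an iterated cone of the complexes $Q(\lambda_d)\otimes C(d)^{[1]}[-d]$. So we may take its terms to be direct sums of modules $Q(i)\otimes T^{[1]}$ with $T$ tilting. Both $Y$ and $R_{a,e}$ consist of $G_1$-injective modules, so on both of them $\Phi_i$ computes its right derived functor. Hence, in $\cD$,
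$$\Phi_iY\cong\Phi_iR_{a,e}=\bigoplus_{a\leq d<e,\ \lambda_d=i}H(d)[-d].$$
Since $\Phi_iY$ consists of tilting modules, it is homotopy equivalent to the corresponding sum of the $C(d)[-d]$. By Lemma 2.2(ii) we have $P_{a,e}\simeq(V(\nu')\otimes M)^{[1]}\otimes Y$. Now apply Lemma 1.2.

In particular $\Po(P_{a,e})=\Po(P_{a,c})+\Po(P_{c,e})$. By counting dimensions, the connecting maps $h_N^{j-1}(P_{a,c})\to h_N^j(P_{c,e})$ are all zero.

\medskip
{\em Step 2: for $e\gg0$ and $a\ll0$, and every $\St$-projective indecomposable $N$, we have $h^j_N(Z_e)=0$ for $j\leq k$ and $h^j_N(Z_a)=0$ for $j\geq k$.}

By Proposition 2.3,
$$Z_e\simeq V(\nu-\nu(n_e))\otimes M^{[1]}\otimes\nabla(n_e)[-e].$$
For large $e$ the exponent of every $V_r$ in $V(\nu-\nu(n_e))$ is at most $0$, and the sum of the exponents is $k-e$. So $(Z_e)_{\min}$ lies in degrees $\geq k$. In the same way, using Lemma 2.2(ii), $(\St\otimes Z_e)_{\min}$ lies in degrees $\geq\nu_1-\lfloor e/p\rfloor+e$. This exceeds $k$ for large $e$.

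Let $N$ be a summand of $\St\otimes N_1$. Then $\Hom_\cH(Z_e,N[-k])$ is a summand of $\Hom_\cH(\St\otimes Z_e,N_1[-k])=0$. If $N$ were a summand of $(Z_e)^k_{\min}$, the projection onto it would be a chain map $Z_e\to N[-k]$ which is non-zero on $h^k_N$. Therefore $h_N^k(Z_e)=0$.

The statement for $Z_a$ follows, because $Z_a^*$ is the complex $Z_{-a-1}$ formed with $-\nu$ in place of $\nu$.

\medskip
{\em Step 3: conclusion.}

Take $a\ll c\ll e$, and let $N$ be indecomposable and $\St$-projective. By Step 2 and the first two triangles:
\begin{itemize}
\item $h_N^j(Z_c)\to h_N^j(P_{c,e})$ is bijective for $j<k$ and injective for $j=k$;
\item $h_N^{j-1}(P_{a,c})\to h_N^j(Z_c)$ is bijective for $j>k$ and surjective for $j=k$.
\end{itemize}
For $j=k$ the composite of these maps is zero, by Step 1, so $h_N^k(Z_c)=0$. Hence the $\St$-projective part of $\Po(Z_c)$ is given by the two sums in (\ref{rule2}).

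If $N$ is not $\St$-projective then $h_N$ vanishes on every $P_{a,e}$, so $h_N(Z_c)\cong h_N(Z_0)$. Since $Z_0=V(\nu)\otimes T(\m)$, Remark 2.5 gives the remaining term $z^k[J(\m,\nu)]$.
\end{proof}

\section{The general result}

We first determine the isomorphisms among our modules.

\begin{proposition}
We have $J(\m,\nu)\cong J(\n,\mu)$ if and only if $\m=\n$ and $\nu_i=\mu_i$ for all $i$ with $m_i\leq p-2$.
\end{proposition}

\begin{proof}
The condition is sufficient by Remark 2.5. For necessity we use induction on the least $t$ such that $\nu_i=\mu_i=0$ for all $i\geq t$. The case $t=0$ is Lemma 1.1.

The module $J=J(\m,\nu)$ is $\St$-projective if and only if $m_0\geq p-1$. In that case Lemma 1.1 gives $m_0=n_0$ and $J(\m',\nu')\cong J(\n',\mu')$, and we are done by induction. So let $m_0,n_0\leq p-2$. We use the notation of Proposition 3.2 and its proof.

Consider the Tate cohomology groups $\widehat{\Ext}{}^j_{G_1}(L(i),-)$, which are $G/G_1$-modules and vanish on $\St$-projective modules. The sequence $0\to K\to\End(\St_r)\to W_r\to0$ and its dual show that tensoring with $W_r$ or $W_r^*$ shifts them by one degree. Moreover $R\otimes M^{[1]}$ is a complete $G_1$-resolution of $T(\m)$, and $\Phi_iR$ has zero differential. Therefore
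$$\widehat{\Ext}{}^j_{G_1}(L(i),J)\cong(\Phi_iR^{j+\nu_0}\otimes M)^{[1]}.$$
The total dimension over all $i$ is smallest exactly for $j=-\nu_0$ and $j=-\nu_0-1$. So $J$ determines $\nu_0$. Taking $j=-\nu_0$, it also determines $m_0$ and $M$. Thus $\m=\n$ and $\nu_0=\mu_0$.

Let $U$ be the cone of $K\to V_1$, let $Z=V(\nu)\otimes T(\m)$ and let $k=\nu_0$. Tensoring with $U$ kills $\St$-projective modules, by Lemma 2.1(iii). So $U\otimes Z\simeq U\otimes J[-k]$, and we have a triangle
$$Z\to V_1\otimes Z\to U\otimes J[-k].$$
Passing from $Z$ to $V_1\otimes Z$ replaces $\nu_0$ by $k+1$ and leaves the $g_d$ unchanged. Let $N$ be indecomposable and $\St$-projective. By (\ref{rule2}) with $c=0$ we have $h_N^k(Z)=0=h_N^{k+1}(V_1\otimes Z)$. Hence
$$\dim h^0_N(U\otimes J)=\dim h_N^k(V_1\otimes Z)+\dim h_N^{k+1}(Z).$$
By (\ref{rule2}) again, the right side is the coefficient of $z^k[N]$ in $\sum_{d\in\Z}g_d$. So this coefficient is the same for $\nu$ and for $\mu$.

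Tensoring the given isomorphism with a power of $W_1$ or $W_1^*$, and discarding $\St$-projective summands, we can give $\nu_0=\mu_0$ any value without changing $\nu'$ or $\mu'$. So the series $\sum_dg_d$ for $\nu$ and for $\mu$ are equal. All their coefficients are non-negative. By (\ref{tri}), the module $Q(\lambda)\otimes J(\m',\nu')^{[1]}$ occurs in the term $g_0$ for $\nu$. By Theorem 3.3, every module occurring in the series for $\mu$ has the form $Q(i)\otimes J({\bf k},\mu')^{[1]}$. Thus $J(\m',\nu')\cong J({\bf k},\mu')$ for some ${\bf k}$, and induction completes the proof.
\end{proof}

We can now state and prove the main theorem.

\begin{theorem}
Let $X=X_0\otimes M$ be a mixed product of type $\nu$, where $X_0$ is the product of the induced and Weyl factors.

(i) Every indecomposable summand of $X$ has the form $J(\m,\nu)$. If $\ch X_0=\sum_na_n\chi(n)$ then $(X\,|\,J(\m,\nu))$ is the coefficient of $[J(\m,\nu)]$ in
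$$\sum_na_nf(M,n,\nu)\big|_{z=-1},$$
which is computed by (\ref{rule1}) and (\ref{rule2}).

(ii) The characters of the modules $J(m,\nu)$, for integers $m\geq0$, form a basis of $\Z[x+x^{-1}]$. If $M$ is tilting then only these modules occur in $X$, so the multiplicities are the coordinates of $\ch X$ in this basis. Explicitly, if $\ch X=\sum_ne_n\chi(n)$ then
$$(X\,|\,J(m,\nu))=\sum_ne_n\sum_\pi(-1)^{\deg\pi},$$
where $\pi$ runs over the $\nu$-paths from $n$ with end $m$.

(iii) As $(\m,\mu)$ runs over the reduced pairs, the modules $J(\m,\mu)$ are pairwise non-isomorphic, and they are exactly the indecomposable summands of mixed products. Each of them occurs in a tensor product of induced, Weyl and simple modules.
\end{theorem}

\begin{proof}
(i) By Proposition 2.3 and its dual, $X_0\in\cT_\nu$. Multiplying (\ref{euler}) by $[M]$ gives
$$[X]=\sum_na_n[V(\nu)\otimes M\otimes C(n)].$$
Now apply Theorem 3.3. For fixed $\nu$ the modules $J(\m,\nu)$ are distinct, by Proposition 4.1.

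(ii) If $M$ is tilting then $X\in\cT_\nu$. The multiplicity formula, and the fact that only the $J(m,\nu)$ occur, follow from (\ref{euler}) and Corollary 3.5. Taking characters in Corollary 3.5 at $z=-1$ shows that the $\ch J(m,\nu)$ span $\Z[x+x^{-1}]$.

For independence it is enough, by (\ref{euler}), to show that each $J(m,\nu)$ lies in $\cT_\nu$. We use downward induction on the level of $m$. By Corollary 3.5 and Lemma 2.2(ii), the modules occurring in (\ref{tri}) for $T(m)$ all have the form $J(n,\nu)$ with $n$ an integer. Those other than $J(m,\nu)$ have larger level, and there are none if the level of $m$ is large. So they lie in $\cT_\nu$, as does the complex $V(\nu)\otimes T(m)$. Since $\cT_\nu$ is closed under cones and summands, $J(m,\nu)\in\cT_\nu$.

(iii) By (i) and Proposition 4.1, we need only show that each $J(\m,\mu)$ occurs. By (\ref{tri}) it is a summand of a term of $V(\mu)\otimes T(\m)$. It is therefore a summand of a tensor product of $T(\m)$ with copies of the modules $\St_r$, $W_r\cong\nabla(p^r)\otimes\Delta(p^r-2)$ and $W_r^*$. Finally $T(\m)$ is a summand of $\bigotimes_iL(p^i)^{\otimes m_i}$.
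\end{proof}

Let $\sigma$ and $\phi$ be the integer polynomials with $\sigma(x+x^{-1})=\chi(p-1)$ and $\phi(x+x^{-1})=x^p+x^{-p}$.

\begin{corollary}
The subring of $a(G)$ spanned by the summands of mixed products is the commutative ring with generators $y_i$ and $u_i^{\pm1}$, for $i\geq0$, and relations
$$\sigma(y_i)(u_i-1)=0,\qquad\sigma(y_i)\big(\phi(y_i)-y_{i+1}\big)=0.$$
Here $y_i=[L(p^i)]$ and $u_i=[V_{i+1}\otimes V_i^*]$.
\end{corollary}

\begin{proof}
We have $\sigma(y_i)=[\St^{[i]}]$ and $[V(\nu)]=\prod_iu_i^{\nu_i}$. The first relation holds by Lemma 2.2(i). The second holds because $\St\otimes E^{[1]}$ is tilting, so that its class is determined by its character.

By Theorem 4.2(iii) and the triangularity (\ref{tri}), the elements $[V(\nu)][T(\m)]$ with $(\m,\nu)$ reduced form a basis of the subring. Let $t_m$ be the polynomial with $t_m(x+x^{-1})=\ch T(m)$. It is monic of degree $m$, and it is divisible by $\sigma$ if $m\geq p-1$. The basis elements are the products $\prod_iu_i^{\nu_i}t_{m_i}(y_i)$.

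These products also span the ring with the given presentation. Indeed, the second relation rewrites $y_i^{2p-1}$ in terms of smaller total degree in the $y_j$, and the first removes $u_i$ when $m_i\geq p-1$.
\end{proof}

The next corollary extends the tilting criteria of \cite{Ma1,Ma2} to any number of factors.

\begin{corollary}
Let $X=\bigotimes_i\nabla(r_i)\otimes\bigotimes_j\Delta(s_j)$, and let $p^l$ be the largest power of $p$ which divides one of the numbers $r_i+1$, $s_j+1$. Then $X$ is tilting if and only if
$$\sum_i\lfloor r_i/p^k\rfloor=\sum_j\lfloor s_j/p^k\rfloor\qquad\hbox{for all }k>l.$$
\end{corollary}

\begin{proof}
The condition says that the type $\nu$ has $\nu_i=0$ for $i\geq l$. Suppose that it holds. Since $X$ is $\St_l$-projective, Lemma 2.2(i) gives $X\simeq V(-\nu)\otimes X\simeq\tau(X)$, so $X$ is tilting.

Conversely, let $\zeta^2$ be a complex root of unity of order $p^{l+1}$. The character of $X$ does not vanish at $\zeta$. If $m$ has level greater than $l$ then $\ch J(m,\nu)$ is divisible by $\chi(p^{l+1}-1)$, which vanishes at $\zeta$. So $X$ has a summand $J(m,\nu)$ with $m$ of level at most $l$, and then $m_i\leq p-2$ for all $i\geq l$. If this summand is tilting then $\nu_i=0$ for $i\geq l$, by Proposition 4.1.
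\end{proof}

\begin{remark}
Taking $X=\nabla(r)\otimes\Delta(s)$ shows that the modules $T(m)_I$ of \cite{DM} are among our modules $J$. In that case the digit criterion of \cite{DM} has the advantage of being free of signs. We do not know a formula without signs in general. We have also not treated products that involve Frobenius twists of arbitrary induced or Weyl modules.
\end{remark}

In the examples we omit the brackets around classes of modules.

\begin{example}
Let $p=2$ and $X=\nabla(2)^{\otimes3}$, so that $\nu=(3,0,0,\ldots)$. Put $J=J(0,\nu)$. The rules with $\nu'=0$ give
\begin{gather*}
g_0=T(2),\qquad g_1=zT(4),\qquad g_2=zT(2)+z^2T(6),\\
g_3=z^3T(8),\qquad g_4=z^2T(2)+z^3T(6)+z^4T(10).
\end{gather*}
For $d\geq5$ there are no terms of degree less than $3$. By (\ref{rule2}), the values of $f(K,n,\nu)$ at $z=-1$, for $n=0,2,4,6$, are respectively
$$-J+T(2)-T(4)+T(6),\qquad J+T(4)-T(6),\qquad -J+T(6),\qquad J-T(2).$$
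Since $\chi(2)^3=\chi(0)+3\chi(2)+2\chi(4)+\chi(6)$, we obtain
$$\nabla(2)^{\otimes3}\cong J\oplus T(4)\oplus T(4),\qquad\ch J=\chi(6)+\chi(2)+\chi(0).$$
So multiplicity one fails. Also $J$ is not one of the modules $T(m)_I$ or their duals: its highest weight is $6$, and every $T(6)_I$ other than $\nabla(6)$ has $\nabla(4)$ as a section.
\end{example}

\begin{example}
Let $p=2$ and $X=\nabla(2)\otimes\nabla(2)\otimes L(2)$. Here $\nu=(2,0,\ldots)$ and $L(2)=T(\m)$, with $\m=(0,1,0,\ldots)$. We find $g_0=T(4)$ and $g_1=zT(6)$, and no $g_d$ with $d\geq2$ has a term of degree less than $2$. Put $J=J(\m,\nu)$. The values of $f(L(2),n,\nu)$ at $z=-1$, for $n=0,2,4$, are
$$J+T(4)-T(6),\qquad -J+T(6),\qquad J.$$
Hence $X\cong J\oplus T(4)$, and $\dim J=10$.

The product $\nabla(4)\otimes L(2)$ has type $(2,1,0,\ldots)$. By (\ref{rule2}) it has the summand $J(\m,(2,1,0,\ldots))$, which is isomorphic to $J$ because $m_1=p-1$. Comparing dimensions, we conclude that
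$$\nabla(2)\otimes\nabla(2)\otimes L(2)\cong\big(\nabla(4)\otimes L(2)\big)\oplus T(4),$$
with both summands indecomposable.
\end{example}

\begin{thebibliography}{99}

\bibitem{CPW} J. F. Carlson, C. Peng and W. W. Wheeler, {\em Transfer maps and virtual projectivity}, J. Algebra 204 (1998), 286--311.

\bibitem{Do} S. Donkin, {\em On tilting modules for algebraic groups}, Math. Z. 212 (1993), 39--60.

\bibitem{DM} S. Donkin and S. Martin, {\em A Clebsch-Gordan decomposition in positive characteristic}, arXiv:1904.02521.

\bibitem{DH} S. Doty and A. Henke, {\em Decomposition of tensor products of modular irreducibles for $\SL_2$}, Q. J. Math. 56 (2005), 189--207.

\bibitem{Gr1} J. Gruber, {\em On minimal tilting complexes in highest weight categories}, Algebr. Represent. Theory 26 (2023).

\bibitem{Gr2} J. Gruber, {\em Generic direct summands of tensor products for simple algebraic groups and quantum groups}, arXiv:2309.14804.

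\bibitem{Ja} J. C. Jantzen, {\em Representations of Algebraic Groups}, second edition, Amer. Math. Soc., 2003.

\bibitem{La} C. Lassueur, {\em Relative projectivity and relative endotrivial modules}, J. Algebra 337 (2011), 285--317.

\bibitem{Ma1} S. Martin, {\em On certain tilting modules for $\SL_2$}, J. Algebra 506 (2018), 397--408.

\bibitem{Ma2} S. Martin, {\em On certain tilting modules for $\SL_2$ II}, arXiv:2004.01153.

\bibitem{Mi} S. K. Miller, {\em Endotrivial complexes}, arXiv:2309.12138; {\em The classification of endotrivial complexes}, arXiv:2403.04088.

\bibitem{Pa} A. E. Parker, {\em Higher extensions between modules for $\SL_2$}, Adv. Math. 209 (2007), 381--405.

\bibitem{RSV} T. Raedschelders, \v{S}. \v{S}penko and M. Van den Bergh, {\em The Frobenius morphism in invariant theory II}, arXiv:1901.10956.

\end{thebibliography}

\end{document}
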